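\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\words}{words}
\DeclareMathOperator{\vc}{vc}

\title{The Approximation Threshold of the\\ $k$-Attractor Problem is $(1+o(1))\ln k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-attractor of a string is a set of positions such that each substring of length at most $k$ has an occurrence containing one of them. The size of a smallest attractor measures repetitiveness and is a common lower bound for dictionary compressors. Fuchs and Whittington [STACS 2024] proved that the $k$-attractor problem is NP-complete for every $k\ge2$, and NP-hard to approximate within any factor below $10669/10668$. The known algorithms achieve the ratio $2\ln k+O(1)$.

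We determine the approximability of the problem up to lower-order terms. A greedy algorithm has ratio less than $\ln k+2.1$, and for every sufficiently large fixed $k$ it is NP-hard to achieve the ratio $\ln k-O(\ln\ln k)$. The lower bound comes from a deterministic reduction through an intermediate problem, which we call window hitting. A second reduction raises the explicit hardness factor to $183/182$ for every $k\ge2$, and in particular for the 2-attractor problem.
\end{abstract}

\section{Introduction}

Dictionary compressors save space by storing a repeated substring only once. Kempa and Prezza~\cite{KP} showed that many of them, including Lempel-Ziv 77, grammars and the run-length Burrows-Wheeler transform, approximate a single object, the smallest \emph{string attractor}. Navarro and Prezza~\cite{NP} built a text index on top of an arbitrary attractor, with a space bound that improves as the attractor gets smaller. It therefore matters how well a smallest attractor can be approximated.

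A position \emph{covers} a substring if it lies inside one of its occurrences, and a $k$-attractor is a set of positions that covers all substrings of length at most $k$. For instance, in
\[T=ab\underline{a}a\underline{b}b\]
position 3 covers $a$, $ba$ and $aa$, and position 5 covers $b$, $ab$ and $bb$. Together they form a smallest 2-attractor.

Kempa and Prezza~\cite{KP} proved NP-completeness for $k\ge3$ and ruled out approximation factors below $11809/11808$. Fuchs and Whittington~\cite{FW} settled the case $k=2$. Their reduction gives NP-completeness, and hardness of every factor below $10669/10668$, for all $k\ge2$. Neither lower bound grows with $k$.

The upper bounds do grow. A position covers at most $k(k+1)/2$ substrings, so the set cover algorithm of Duh and F\"urer~\cite{DF} yields the ratio $\mathcal H(k(k+1)/2)-1/2=2\ln k+O(1)$, where $\mathcal H$ denotes the harmonic numbers~\cite{KP}. Kempa, Policriti, Prezza and Rotenberg~\cite{KPPR} shrank the set cover instance to the edges of the truncated suffix tree and used it for a fast $\mathcal H(k(k+1)/2)$-approximation. They also introduced the \emph{sharp} $k$-attractor, which only has to cover the substrings of length exactly $k$.

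For set cover with sets of size $k$, Trevisan~\cite{Trevisan} derived the hardness factor $\ln k-O(\ln\ln k)$ from the work of Feige~\cite{Feige}. The known reduction from set cover to attractors does not preserve this factor, because its gadgets force many additional positions. Moreover, the set systems of strings are special. If two positions have the same $i$ symbols to their left and the same $j$ symbols to their right, then they share every substring inside this window.

A similar restriction holds for axis-parallel rectangles. Pach and Tardos~\cite{PT}, building on Chen et al.~\cite{CPST}, showed that rectangles can nevertheless require large $\varepsilon$-nets. They expose the digits of random points one at a time and take a union bound over all candidate solutions. We borrow this argument and combine it with Feige's partition systems. We also use the idea of replacing a sparse set by a dense model, as in~\cite{RTTV}. The versions that we need are proved in full.

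\subsection{Our Contributions}

Our main result is that, unless $\mathrm P=\mathrm{NP}$, the best polynomial-time approximation ratio for the $k$-attractor problem lies between
\[\ln k-O(\ln\ln k)\qquad\text{and}\qquad \ln k+2.1 .\]
Thus the hardness factor of~\cite{FW} is replaced by one that is asymptotically optimal, and the leading constant of the approximation ratio is halved. The lower bound also holds for sharp $k$-attractors. Our reduction further excludes every constant factor when $k=k(n)$ tends to infinity and is at most $n^{1-\varepsilon}$.

The asymptotic bound says nothing about small $k$. For this range we give a short reduction from vertex cover, which shows that every factor below $183/182$ is NP-hard for all $k\ge2$. The gap above 1 is more than 58 times the one in~\cite{FW}.

Section~\ref{sec:greedy} contains the upper bound. Section~\ref{sec:window} defines the window hitting problem and translates it into strings. We build a gadget of constant size in Section~\ref{sec:gadget} and use it in Section~\ref{sec:hard} to prove the logarithmic lower bound. Section~\ref{sec:apx} proves the explicit bound for all $k\ge2$.

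\section{Attractors and the Greedy Algorithm}\label{sec:greedy}

We first fix the notation. The alphabet is always part of the input.

\begin{definition}[$k$-attractor~\cite{KP}]
A set $\Gamma\subseteq[1,n]$ is a $k$-attractor of $T\in\Sigma^n$ if every nonempty substring of $T$ of length at most $k$ is covered by a position in $\Gamma$. The minimum size of such a set is $\gamma_k(T)$.
\end{definition}

It is enough to cover one substring per edge of the truncated suffix tree~\cite{KPPR}. We observe that there are only $O(k\,\gamma_k(T))$ of these substrings, which improves the analysis of the greedy algorithm.

\begin{theorem}\label{thm:greedy}
Given $T$ and $k$, a $k$-attractor of size at most $\mathcal H(3k)\,\gamma_k(T)<(\ln k+2.1)\,\gamma_k(T)$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $\gamma=\gamma_k(T)$, and consider the trie of all substrings of length at most $k$. Call a node \emph{essential} if its parent has at least two children or is a possibly empty suffix of $T$. If a non-root node $Q$ is not essential, then its parent is nonempty and every occurrence of the parent extends to an occurrence of $Q$. By induction on the length, every set that covers the essential nodes is a $k$-attractor.

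Two different leaves cannot have occurrences with the same starting position. So a position covers at most $k$ leaves, and the number $\lambda$ of leaves is at most $k\gamma$. Fewer than $2\lambda$ nodes have a parent with at least two children, and at most $k$ further nodes are essential. Hence there are at most $3k\gamma$ essential nodes.

Repeatedly select a position that covers the most uncovered essential nodes, and divide its cost evenly among them. While $t$ nodes are uncovered, some position covers at least $\lceil t/\gamma\rceil$ of them. The total cost is therefore at most $\sum_{t=1}^{3k\gamma}1/\lceil t/\gamma\rceil=\gamma\,\mathcal H(3k)$.
\end{proof}

\section{The Window Hitting Problem}\label{sec:window}

When a window of length $k$ slides across a position, it loses one symbol on the left and gains one on the right in each step. The following problem isolates this structure.

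\begin{definition}[Window hitting]
An instance of \emph{depth} $m\ge1$ is a nonempty finite set $P$ of points. Each point $p$ has a left word $\alpha(p)=\alpha_1\dots\alpha_m$ and a right word $\beta(p)=\beta_1\dots\beta_m$. Its \emph{window} at level $r\in[1,m]$ is $(\alpha_r\dots\alpha_m,\beta_1\dots\beta_r)$. At each level, the classes of points with equal windows are called \emph{cells}. We write $\hit(P)$ for the minimum size of a subset of $P$ that meets every cell of every level. The number of distinct left words plus the number of distinct right words is $\words(P)$.
\end{definition}

The overhead of translating an instance into a string depends on the number of distinct words, which can be far smaller than the optimum.

\begin{lemma}\label{lem:string}
Given an instance $P$ of depth $m$ and integers $k\ge m+2$ and $n\ge4k|P|$, one can construct in time polynomial in $n$ a string $T$ of length $n$ with
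\[\hit(P)\le\gamma_k(T)\le\hit(P)+m\cdot\words(P)+1 .\]
The same bounds hold for the smallest sharp $k$-attractor.
\end{lemma}

\begin{proof}
Tag each symbol of a word with its side and its index, and let $\#$ and $\$$ be new symbols. The \emph{block} of $p$ is $\alpha(p)\,\#^{k-m-1}\beta(p)$. Concatenate all blocks with $\$^k$ before, between and after them. This takes at most $4k|P|$ symbols. Append copies of $\$$ to reach length $n$.

A cell of level $r$ corresponds to the substring
\[\alpha_r\dots\alpha_m\,\#^{k-m-1}\beta_1\dots\beta_r\]
of length exactly $k$, which occurs precisely in the blocks of the points of that cell. Hence, for any sharp $k$-attractor, the points whose blocks contain a selected position meet all cells. This gives the lower bound for both variants.

For the upper bound, take a minimum hitting set and mark one $\#$ in the block of each of its points. For each distinct left or right word, mark all $m$ positions of one occurrence. Finally, mark the first position of $T$. A substring $Q$ of length at most $k$ meets at most one block, and there are three cases.
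\begin{itemize}
\item If $Q$ contains both left and right symbols, then $Q=\alpha_r\dots\alpha_m\#^{k-m-1}\beta_1\dots\beta_{r'}$ with $r'\le r$. So $Q$ occurs in every block of some cell of level $r$, and a marked $\#$ covers it.
\item If $Q$ contains left symbols but no right symbol, then it lies in $\$^k\alpha(p)\#^{k-m-1}$ for some $p$, and the marked occurrence of $\alpha(p)$ covers it. The opposite case is symmetric.
\item Otherwise $Q$ is a run of $\#$ or of $\$$, and a marked $\#$ or the first position covers it.\qedhere
\end{itemize}
\end{proof}

\section{The Routing Gadget}\label{sec:gadget}

Our reduction replaces each candidate label by a large set $Z$ of points and routes these points through the cells. In this section we construct routings for which every subset of $Z$ behaves, on average over the levels, like a random subset with the same local densities.

Fix nonempty finite sets $A,B$ and integers $D\ge2$ and $R,s\ge1$. Let $m=Rs$, and split the levels $1,\dots,m$ into $R$ consecutive \emph{phases} of $s$ levels each. For an integer $h$, which is chosen last, put
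\[\Lambda=\Z_D^h\times\Z_D^B,\qquad \nu=|\Lambda|/D,\qquad Z=\Lambda^m\times[1,\nu].\]
For symbols $y=(y',y'')$ and $x=(x',x'')$ of $\Lambda$ and for $b\in B$, define
\[\tau_b(y,x)=\langle y',x'\rangle+y''_b+x''_b\in\Z_D .\]
If one of $x,y$ is fixed and the other is uniform, then $(\tau_b(y,x))_{b\in B}$ is uniform on $\Z_D^B$. These maps play the role of a partition system~\cite{Feige}. We call $(y,x)$ \emph{admissible} for $(b,i)\in B\times\Z_D$ if $\tau_b(y,x)=i$. Every symbol has exactly $\nu$ admissible partners on either side.

All norms are $L^2$-norms for the uniform probability measure. We need the standard mixing property of inner products.

\begin{lemma}\label{lem:mix}
Fix $(b,i)$ and $\varphi\colon\Lambda\to[0,1]$. Let $K\varphi(y)$ be the average of $\varphi(x)$ over all $x$ with $(y,x)$ admissible. Then $\|K\varphi-\E\varphi\|\le D\,2^{-h/2}$.
\end{lemma}

\begin{proof}
For a primitive $D$-th root of unity $\zeta$ we have $K\varphi(y)=\sum_{t\in\Z_D}\E_x\zeta^{t(\tau_b(y,x)-i)}\varphi(x)$. The term for $t=0$ is $\E\varphi$. The term for $t\neq0$ has absolute value $|\hat\psi(ty')|$, where $\psi(x')=\E_{x''}\zeta^{tx''_b}\varphi(x',x'')$ and $\hat\psi(v)=\E_{x'}\zeta^{\langle v,x'\rangle}\psi(x')$. By Parseval's identity, $\sum_v|\hat\psi(v)|^2\le1$. The vector $ty'$ takes each value with probability at most $2^{-h}$, so this term has norm at most $2^{-h/2}$.
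\end{proof}

\begin{definition}[Routing]
A \emph{type} is a tuple $(a,(b_1,i_1),\dots,(b_R,i_R))\in A\times(B\times\Z_D)^R$. A \emph{routing} for this type assigns symbols $y_1,\dots,y_m\in\Lambda$, in this order, to each element $(x_1,\dots,x_m,t)\in Z$. The \emph{group} of the element at level $r\in[1,m+1]$ is $(y_{<r},x_{\ge r})\in\Lambda^m$, and its \emph{address} at level $r\in[1,m]$ is $(y_{\le r},x_{\ge r})\in\Lambda^{m+1}$. At a level $r$ of phase $j$, the elements of each group are mapped bijectively to the $\nu$ symbols $y_r$ for which $(y_r,x_r)$ is admissible for $(b_j,i_j)$.
\end{definition}

This is well defined. Each group of level 1 has $\nu$ elements. If the same holds at level $r$, then each address with admissible $(y_r,x_r)$ is occupied by exactly one element, and no other address is occupied. So each group of level $r+1$ again has $\nu$ elements. For $f\subseteq Z$, let $f_r(g)\in[0,1]$ be the fraction of the elements of the level-$r$ group $g$ that belong to $f$.

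\begin{lemma}\label{lem:gadget}
For every sufficiently large $h$, one can choose a routing for each type such that the following statements hold.
\begin{enumerate}
\item[(a)] For every type and every $f\subseteq Z$ there is a function $\tilde f\colon\Lambda^m\times\Lambda^m\to\mathbb R$ such that, for independent uniform $x,y\in\Lambda^m$ and all $r\in[1,m]$,
\[\E\tilde f(x,y)^2\le4\qquad\text{and}\qquad\E[\tilde f(x,y)\mid y_{<r},x_{\ge r}]=f_r(y_{<r},x_{\ge r}).\]
\item[(b)] Let $j$ be a phase. For each $(i,a)\in\Z_D\times A$, take a type whose first entry is $a$ and whose $j$-th pair has the form $(b^{i,a},i)$, and a set $f^{i,a}\subseteq Z$ routed according to this type. Put
\[q_b(r,g)=\frac1D\sum_{i\in\Z_D}\Bigl(1-\prod_{a:\,b^{i,a}=b}\bigl(1-f^{i,a}_r(g)\bigr)\Bigr),\qquad
\sigma_r=\E_g\prod_{b\in B}\bigl(1-q_b(r,g)\bigr).\]
Suppose that at every level of phase $j$, every address in $\Lambda^{m+1}$ is occupied by an element of some $f^{i,a}$. Then the sum of $\sigma_r$ over the levels of phase $j$ is at most $|A|$.
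\end{enumerate}
\end{lemma}

\begin{proof}
Choose all bijections uniformly and independently. The number of types does not depend on $h$, and neither does the number of families of types in (b). It therefore suffices to fix a type or a family and show that the failure probability tends to $0$ as $h\to\infty$.

For both parts, we fix the subsets of $Z$ before choosing the routings. An address is \emph{marked} for a subset if one of its elements occupies the address. Condition on all choices before level $r$. If a group contains $t$ elements of the subset, then its marked addresses form a uniform $t$-subset of its $\nu$ admissible addresses. In the \emph{coin model}, we instead mark each of these addresses independently with probability $t/\nu$. The most likely number of marks is $t$, so it has probability at least $1/(\nu+1)$. Conditioning on this number recovers the true distribution. Hence every nonnegative function $\Phi$ of the marks in $M$ groups satisfies
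\begin{equation}\label{eq:coin}
\E\Phi\le(\nu+1)^M\,\E_{\mathrm{coin}}\Phi .
\end{equation}

\emph{Part (a).} Regard each $f_r$ as a function of $(x,y)$. Let $K_rf_r$ be its average over the symbols $x_r$ that are admissible with $y_r$, and put $\xi_r=f_{r+1}-K_rf_r$. In the coin model, the values of $\xi_r$ on the $|\Lambda|^m$ groups of level $r+1$ are independent, and each is a centered average of $\nu$ independent bits. Hoeffding's inequality gives $\Pr[\exp(\nu\xi_r(g)^2)>t]\le2t^{-2}$ for $t\ge1$, and so $\E_{\mathrm{coin}}\exp(\nu\xi_r(g)^2)\le3$. Since $\sum_g\nu\xi_r(g)^2=|Z|\,\|\xi_r\|^2$, applying \eqref{eq:coin} level by level yields
\[\E\exp\Bigl(|Z|\sum_{r=1}^m\|\xi_r\|^2\Bigr)\le(3\nu+3)^{m|Z|/\nu}.\]
By Markov's inequality and a union bound over all $2^{|Z|}$ subsets, the probability that $\sum_r\|\xi_r\|^2>1$ for some $f$ is at most $\bigl(\tfrac2e(3\nu+3)^{m/\nu}\bigr)^{|Z|}$. This tends to $0$.

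Now fix a routing for which this event does not occur. Let $\delta_r=f_{r+1}-\E_{x_r}f_r$. By Lemma~\ref{lem:mix}, $\|\delta_r\|\le\|\xi_r\|+D2^{-h/2}$, so $\sum_r\|\delta_r\|^2\le2+2mD^22^{-h}\le3$ for large $h$. Define
\[\tilde f=f_1+\delta_1+\dots+\delta_m .\]
Both $\E_{y_r}f_{r+1}$ and $\E_{x_r}f_r$ equal the density of $f$ among the elements with the given $(y_{<r},x_{>r})$. Thus $\E_{y_r}\delta_r=0$. The earlier summands do not depend on $y_r$, so all summands are orthogonal and $\|\tilde f\|^2\le4$. Conditioning on $(y_{<r},x_{\ge r})$ removes $\delta_r,\dots,\delta_m$ and leaves $\E_{x_{<r}}(f_1+\delta_1+\dots+\delta_{r-1})$. This equals $f_r$ by induction on $r$, because $\delta_r$ does not depend on $x_{\le r}$ and $\E_{x_r}f_r+\delta_r=f_{r+1}$.

\emph{Part (b).} The $D|A|$ types are distinct, so their routings are independent. Consider the address that extends a group $g$ by $y_r$, and write $\tau_b=\tau_b(y_r,x_r)$. In the coin model, it is marked for none of the subsets with probability
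\[\prod_{b\in B}\ \prod_{a:\,b^{\tau_b,a}=b}\bigl(1-f_r^{\tau_b,a}(g)\bigr).\]
For uniform $y_r$ the values $\tau_b$ are independent and uniform. So the average of this probability over all addresses is $\sigma_r$. Different addresses use different coins, and therefore all addresses are marked with probability at most $\exp(-|\Lambda|^{m+1}\sigma_r)$.

Let $\Phi_r=\exp(|\Lambda|^{m+1}\sigma_r)$ if all addresses of level $r$ are marked, and let $\Phi_r=0$ otherwise. The choices before level $r$ determine $\sigma_r$. Given these choices, \eqref{eq:coin} bounds the expectation of $\Phi_r$ by $(\nu+1)^{J/\nu}$, where $J=|A||\Lambda|^{m+1}=D|A||Z|$. If the subsets violate (b), then the product of the $\Phi_r$ over phase $j$ exceeds $e^J$. There are $2^J$ choices of subsets, so the failure probability is at most $\bigl(\tfrac2e(\nu+1)^{s/\nu}\bigr)^J$. This also tends to $0$.
\end{proof}

\section{Logarithmic Hardness of the $k$-Attractor Problem}\label{sec:hard}

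We reduce from label cover with bounded degrees.

\begin{definition}[Label cover]
An instance consists of a bipartite graph with sides $U$ and $W$, label sets $A$ and $B$, and a surjection $\pi_e\colon A\to B$ for each edge $e$. A labeling $\ell$ maps $U$ to $A$ and $W$ to $B$. It satisfies the edge $e=(u,w)$ if $\pi_e(\ell(u))=\ell(w)$. The \emph{value} of the instance is the largest fraction of edges satisfied by one labeling.
\end{definition}

We use the following standard consequence of the PCP theorem~\cite{ALMSS}. It is obtained by parallel repetition~\cite{Raz} of the clause--variable game of 3SAT-5~\cite{Feige}.

\begin{theorem}[\cite{ALMSS,Feige,Raz}]\label{thm:lc}
There is a constant $c_0$ with the following property. For every $\eta\in(0,1/2]$ there are label sets $A,B$ with $|A|\le\eta^{-c_0}$ and integers $\Delta,d\ge2$ such that it is NP-hard to distinguish value $1$ from value at most $\eta$, on instances in which all vertices of $U$ have degree $\Delta$ and all vertices of $W$ have degree $d$.
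\end{theorem}

In the instance that we construct, a satisfying labeling hits each cell. If there is no good labeling, then a solution that is $L$ times as large has local densities at which a random set would miss roughly an $e^{-L}$ fraction of the cells. Lemma~\ref{lem:gadget}(b) rules this out once a phase has somewhat more than $e^L$ levels.

\begin{lemma}\label{lem:gap}
There is a constant $c_1$ such that for every integer $L\ge2$ there is a depth $m\le e^LL^{c_1}$ for which the following task is NP-hard. Given a window hitting instance $P$ of depth $m$ and an integer $N$ with $m\cdot\words(P)+1\le N/L$, distinguish $\hit(P)\le N$ from $\hit(P)>LN$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:lc} with $\eta=1/(144L^5)$ and set
\[R=(24|A|L^2)^2,\qquad s=\lceil5L|A|e^{L+3}\rceil,\qquad m=Rs,\qquad D=d\Delta^{R-1}.\]
Then $m\le e^LL^{c_1}$ for an absolute constant $c_1$. Fix routings as in Lemma~\ref{lem:gadget}, with $h$ so large that also $\nu\ge3mL$. They depend only on $L$ and are a fixed finite part of the reduction, which is therefore deterministic.

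\medskip\noindent\emph{Construction.}
Identify $W$ with $\Z_{|W|}$, and let $w(e)$ be the endpoint of $e$ in $W$. A \emph{schedule} is a tuple
\[\rho=(u,e_1,\dots,e_R,X_1,\dots,X_R),\]
where $u\in U$, each $e_j$ is an edge at $u$, and each $X_j\in\Z_{|W|}$. Put $Y_j=w(e_j)-X_j$. A \emph{cluster} of phase $j$ consists of all schedules with a given value of $(Y_{\le j},X_{\ge j})$. This value determines $w(e_j)$. There remain $d$ choices for $e_j$ and $\Delta$ choices for each other edge, and these determine $X_{<j}$. So each cluster has exactly $D$ schedules. Number them arbitrarily by $\Z_D$, and let $i_j(\rho)$ be the number of $\rho$ in its cluster of phase $j$.

The points are the triples $(\rho,a,z)$, where $\rho$ is a schedule, $a\in A$ and $z\in Z$. Let $x_1,\dots,x_m$ and $y_1,\dots,y_m$ be the symbols of $z$ under the routing for the type
\[\bigl(a,(\pi_{e_1}(a),i_1(\rho)),\dots,(\pi_{e_R}(a),i_R(\rho))\bigr).\]
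For a level $r$ of phase $j$, the point receives the symbols $\alpha_r=(X_j,x_r)$ and $\beta_r=(Y_j,y_r)$. Its window at this level thus specifies exactly its cluster of phase $j$ and its address.

Given a cluster and an address, the corresponding cell contains one point for each pair $(\rho,a)$ such that $\rho$ is in the cluster and
\begin{equation}\label{eq:cell}
\tau_{\pi_{e_j}(a)}(y_r,x_r)=i_j(\rho).
\end{equation}
As the maps $\pi_e$ are surjective, every combination of a cluster and an address gives a nonempty cell.

Let $N=|U|\Delta^R|W|^R|Z|$, the number of schedules times $|Z|$. The instance has $|A|N$ points and is computed in polynomial time. Moreover, $\words(P)\le2|W|^R|\Lambda|^m\le2N/\nu$, and so $m\cdot\words(P)+1\le3mN/\nu\le N/L$.

\medskip\noindent\emph{Completeness.}
Let $\ell$ satisfy all edges, and select the $N$ points $(\rho,\ell(u),z)$. Consider a cell whose cluster has $w(e_j)=w$. Let $\rho$ be the schedule of that cluster with number $\tau_{\ell(w)}(y_r,x_r)$. Then $(\rho,\ell(u))$ satisfies \eqref{eq:cell}, so the cell is hit.

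\medskip\noindent\emph{Soundness.}
Assume that the value is at most $\eta$ and that a set $S$ of at most $LN$ points meets all cells. Put $f^{\rho,a}=\{z:(\rho,a,z)\in S\}$. Choose a schedule $\rho$ and words $x,y\in\Lambda^m$ uniformly and independently. For a level $r$ of phase $j$, let $C$ be the cluster of $\rho$ in phase $j$, let $g=(y_{<r},x_{\ge r})$, and define the random variables
\[p_a=f^{\rho,a}_r(g),\qquad
q_b=\E\Bigl[1-\prod_{a:\,\pi_{e_j}(a)=b}(1-p_a)\Bigm|C,g\Bigr],\qquad q=\max_bq_b .\]
We suppress their dependence on $r$ and write $\avg_r$ for the average over all $m$ levels. At every level,
\begin{equation}\label{eq:mass}
\E\sum_bq_b\le\E\sum_ap_a=|S|/N\le L .
\end{equation}
For a fixed cluster, $q_b$ is the quantity in Lemma~\ref{lem:gadget}(b). Averaging that bound over all phases and clusters gives
\begin{equation}\label{eq:miss}
\avg_r\E\prod_b(1-q_b)\le|A|/s .
\end{equation}
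We will show that no single label carries much weight, namely
\begin{equation}\label{eq:spread}
\avg_r\E q\le\frac1{4L^2}.
\end{equation}

Let us first derive a contradiction from \eqref{eq:spread}. Choose $r$ uniformly as well. By Markov's inequality, $q>1/L$ has probability at most $1/(4L)$. By \eqref{eq:mass}, $\sum_bq_b\le L+1$ has probability at least $1/(L+1)\ge1/(2L)$. So with probability at least $1/(4L)$, both $q\le1/L$ and $\sum_bq_b\le L+1$ hold. Since $\ln(1-t)\ge-t-t^2$ for $t\in[0,1/2]$, we then have
\[\prod_b(1-q_b)\ge e^{-(1+1/L)(L+1)}\ge e^{-L-3}.\]
Now \eqref{eq:miss} implies $s\le4L|A|e^{L+3}$, contrary to the choice of $s$.

It remains to prove \eqref{eq:spread}. For a level $r$ of phase $j$, let the \emph{context} $c$ consist of $Y_{<j}$, $X_{\ge j}$, $x_{\ge r}$ and the symbols $y_t$ of the phases before $j$. Let $\bar y$ consist of the symbols $y_t$ of phase $j$ with $t<r$. Then $(C,g)$ carries the same information as $(c,w(e_j),\bar y)$. The vector $(Y_{<j},X_{\ge j})$ is uniform for each choice of $u,e_1,\dots,e_R$. Hence $c$, $e_j$ and $\bar y$ are independent, and $e_j$ is a uniform edge. Define
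\[p'_a=\E[p_a\mid c,e_j,\bar y],\qquad p''_a=\E[p_a\mid c,u].\]

We first show that $p'_a$ and $p''_a$ are close on average. Let $F_a=\tilde f^{\rho,a}(x,y)$ be given by Lemma~\ref{lem:gadget}(a), so that $\E F_a^2\le4$ and $p_a=\E[F_a\mid\rho,g]$. All conditioning variables in $p'_a$ and $p''_a$ are functions of $(\rho,g)$, so we may replace $p_a$ by $F_a$ in both definitions. For $0\le j\le R$, let $I_j$ consist of $u$, $X_1,\dots,X_R$, $x$, the edges $e_1,\dots,e_j$ and the symbols $y_t$ of the first $j$ phases. Then $M_j=\E[F_a\mid I_j]$ is a martingale, and $\sum_{j=1}^R\E(M_j-M_{j-1})^2\le4$.

The triple $(c,e_j,\bar y)$ is a function of $I_j$, and $(c,u)$ is a function of $I_{j-1}$. The distribution of $(e_j,\bar y)$ given $I_{j-1}$ depends only on $u$, and $e_j$ determines $u$. Therefore
\[\E[M_j\mid c,e_j,\bar y]=p'_a,\qquad \E[M_{j-1}\mid c,e_j,\bar y]=\E[M_{j-1}\mid c,u]=p''_a .\]
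It follows that $\E(p'_a-p''_a)^2\le\E(M_j-M_{j-1})^2$ at every level of phase $j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:close}
\avg_r\E\sum_a|p'_a-p''_a|\le\frac{2|A|}{\sqrt R}=\frac1{12L^2}.
\end{equation}

Next we turn the values $p''_a$ into a labeling. Fix a level and put
\[Q_b=\E\Bigl[\min\Bigl\{1,\sum_{a:\,\pi_{e_j}(a)=b}p''_a\Bigr\}\Bigm|C,g\Bigr].\]
This is an average over the edges at $w=w(e_j)$, and it depends only on $c$ and $w$. For a fixed context $c$, give each $w$ a label $b$ that maximizes $Q_b$. Call $u$ \emph{light} if $\sum_ap''_a\le12L^3$. Give each light $u$ a random label such that each $a$ has probability at least $p''_a/(12L^3)$, and label the other vertices arbitrarily. The expected fraction of satisfied edges is at most $\eta$. Hence the edges at light vertices contribute at most $12L^3\eta$ to $\E\max_bQ_b$. The other edges contribute at most the probability that $u$ is not light, which is at most $L/(12L^3)$ by \eqref{eq:mass}. Thus
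\begin{equation}\label{eq:decode}
\E\max_bQ_b\le\frac1{12L^2}+\frac1{12L^2}.
\end{equation}

Finally, $1-\prod_a(1-p_a)\le\min\{1,\sum_ap_a\}$ for any set of labels $a$, and the function $\min\{1,\cdot\}$ is concave and 1-Lipschitz. Jensen's inequality, conditional on $(c,e_j,\bar y)$, gives
\[q_b\le\E\Bigl[\min\Bigl\{1,\sum_{a:\,\pi_{e_j}(a)=b}p'_a\Bigr\}\Bigm|C,g\Bigr]\le Q_b+\E\Bigl[\sum_{a\in A}|p'_a-p''_a|\Bigm|C,g\Bigr].\]
Taking the maximum over $b$ and using \eqref{eq:close} and \eqref{eq:decode} proves \eqref{eq:spread}.
\end{proof}

Translating these instances into strings gives the main result.

\begin{theorem}\label{thm:main}
There are constants $c_2$ and $k_0$ such that, for every fixed $k\ge k_0$, it is NP-hard to approximate the smallest $k$-attractor within a factor of $\ln k-c_2\ln\ln k$. The same holds for sharp $k$-attractors.
\end{theorem}

\begin{proof}
Let $L=\lfloor\ln k-(c_1+1)\ln\ln k\rfloor$. For large $k$ we have $L\ge2$, and the depth in Lemma~\ref{lem:gap} satisfies $m\le k/\ln k\le k-2$. By Lemma~\ref{lem:string}, it is NP-hard in both variants to distinguish an optimum of at most $(1+1/L)N$ from an optimum greater than $LN$. An $(L-1)$-approximation would do so, because $(L-1)(1+1/L)<L$. The theorem follows with $c_2=c_1+2$.
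\end{proof}

The overhead in Lemma~\ref{lem:string} does not depend on $k$, so $k$ may also grow with the length of the string.

\begin{corollary}
Let $\varepsilon>0$, and let $k(n)\le n^{1-\varepsilon}$ be a polynomial-time computable function that tends to infinity. Then approximating $\gamma_{k(n)}$ on strings of length $n$ is NP-hard for every constant factor.
\end{corollary}

\begin{proof}
Fix $L$, and let $m$ and $P$ be as in Lemma~\ref{lem:gap}. Choose a constant $n_0$ such that $k(n)\ge m+2$ for all $n\ge n_0$, and put $n=\max\{n_0,\lceil(4|P|)^{1/\varepsilon}\rceil\}$. Then $n\ge4k(n)|P|$, so Lemma~\ref{lem:string} applies and excludes the factor $L-1$ as before.
\end{proof}

\section{APX-Hardness for Every $k\ge2$}\label{sec:apx}

We now turn to small $k$. Let $\vc(G)$ be the minimum size of a vertex cover of $G$. Chleb\'ik and Chleb\'ikov\'a~\cite[Corollary~18]{CC} proved that on simple 4-regular graphs it is NP-hard to approximate $\vc(G)$ within any constant factor below $53/52$. Shibata and Bannai~\cite{SB} use the same starting point for a different repetitiveness measure.

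By Petersen's theorem, the edges of a simple 4-regular graph $G=(V,E)$ can be split in polynomial time into two 2-factors $E_1$ and $E_2$. We represent the edges of $E_1$ by symbols and those of $E_2$ by substrings of length two. This exploits the interplay between the two lengths that Fuchs and Whittington~\cite{FW} identified as the source of hardness.

Orient each cycle of $E_1$, and let $v^-$ and $v^+$ be the edges of $E_1$ entering and leaving $v$. With a new symbol $z$, the \emph{block} of $v$ is $v^-z\,v^+$. Let $C_1,\dots,C_t$ be the cycles of $E_2$, and let $S_i$ be the concatenation of the blocks of the vertices of $C_i$ in cyclic order. Using distinct new delimiters, define
\[T(G)=S_1^3\,\#_1\,S_2^3\,\#_2\cdots\#_{t-1}\,S_t^3 .\]
Simulating a circular string by three copies is an idea of Mantaci et al.~\cite{MRRRS}.

\begin{lemma}\label{lem:vc}
For every $k\ge2$ we have $\gamma_k(T(G))=\vc(G)+|V|+t-1$. Moreover, every $k$-attractor $\Gamma$ yields in polynomial time a vertex cover of size at most $|\Gamma|-|V|-t+1$.
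\end{lemma}

\begin{proof}
A $k$-attractor $\Gamma$ contains all $t-1$ delimiters. Say that $v$ \emph{owns} the positions of $\Gamma$ in the three copies of its block. The substrings $v^-z$ and $zv^+$ occur only in these copies. So $v$ owns at least one position, and if it owns exactly one, then that position carries $z$.

Let $V'$ be the set of vertices that own at least two positions. An edge $u^+=v^-$ of $E_1$ is a symbol that occurs only in the blocks of $u$ and $v$. An edge of $E_2$ from $u$ to its successor $v$ gives the substring $u^+v^-$, which occurs only where the block of $u$ meets the block of $v$. In both cases $u$ or $v$ owns a position that does not carry $z$, and so belongs to $V'$. Thus $V'$ is a vertex cover, and $|\Gamma|\ge t-1+|V|+|V'|$.

Conversely, let $V'$ be a minimum vertex cover. Mark all delimiters. In the middle copy of each $S_i$, mark the block of $v$ as $\underline{v^-}z\,\underline{v^+}$ if $v\in V'$, and as $v^-\underline z\,v^+$ otherwise. Every symbol is covered, since $V'$ covers $E_1$ and $V'\ne V$. As $V'$ also covers $E_2$, one of any two cyclically consecutive positions of $S_i$ is marked.

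Consider a substring of length at least two that contains no delimiter. If it contains a whole middle copy, it is covered. Otherwise it has one occurrence in the first two copies of some $S_i$, and another one $|S_i|$ positions further to the right. The first occurrence contains a position congruent to a mark modulo $|S_i|$, so one of the two occurrences contains the mark itself.
\end{proof}

\begin{theorem}\label{thm:apx}
For every $k\ge2$, it is NP-hard to approximate the smallest $k$-attractor within any constant factor below $183/182$.
\end{theorem}

\begin{proof}
A vertex cover contains at least $\lceil l/2\rceil$ vertices of a cycle of length $l$, and $l+1\le\frac52\lceil l/2\rceil$ for all $l\ge3$. Summing over the cycles of $E_2$ gives $|V|+t\le\frac52\vc(G)$, and hence $\gamma_k(T(G))\le\frac72\vc(G)$. By Lemma~\ref{lem:vc}, a $(1+\varepsilon)$-approximation of the smallest $k$-attractor yields a vertex cover of size at most
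\[\vc(G)+\varepsilon\,\gamma_k(T(G))\le\bigl(1+\tfrac72\varepsilon\bigr)\vc(G).\]
For $\varepsilon<1/182$ this factor is below $53/52$.
\end{proof}

\section{Conclusion}

We have shown that the approximation threshold of the $k$-attractor problem is $(1+o(1))\ln k$ unless $\mathrm P=\mathrm{NP}$, and that a greedy algorithm attains it. An additive gap of $O(\ln\ln k)$ remains, the same as in Trevisan's bound for $k$-set cover.

We do not determine the exact threshold for any single $k\ge2$. For $k=2$, it lies between $183/182$ and the ratio $4/3$ that follows from~\cite{DF}. Our reductions use large alphabets, which is unavoidable for fixed $k$, as the problem is polynomial when the alphabet is fixed too~\cite{KPPR}. The logarithmic bound also relies on long substrings being exempt from coverage, so it does not carry over to the unrestricted case $k=n$.

\end{document}
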